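# A Direct Proof of the $2^r$-Lifting Theorem for Placement Delivery Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** A placement delivery array (PDA) specifies a coded caching scheme, and its number of rows is the subpacketization of that scheme. Aravind, Sarvepalli and Thangaraj showed that every 2-regular PDA lifts to a $2^r$-regular PDA with $2^r$ times as many rows and columns. This yields schemes whose subpacketization equals the number of users. Their proof builds Blackburn-compatible arrays recursively and passes them through a general lifting theorem. We give one formula for the lifted array and verify it in two short cases, using neither recursion nor compatibility. The same verification proves their nested lifting theorem and lifts $g$-regular PDAs to $g^r$-regular PDAs.

## I. Introduction

In coded caching, users store parts of a library in advance, so that one later broadcast can serve several of them at once. The original scheme of Maddah-Ali and Niesen [1] has order-optimal rate, but at a fixed memory ratio it splits each file into exponentially many parts. The placement delivery arrays of Yan *et al.* [2] turn the search for schemes with fewer parts into a combinatorial problem. An equivalent formulation uses strong edge colorings of bipartite graphs [3].

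Aravind, Sarvepalli and Thangaraj [4] build large PDAs by *lifting*, which substitutes an array for each cell of a base PDA. We take as their main result the $2^r$-lifting theorem, which delivers the linear subpacketization of their title: coding gain $2^r$ with subpacketization $K$, whenever $2^r$ divides the number of users $K$. Its proof in [4] combines a cyclic-rotation lemma, a recursion lemma for Blackburn-compatible arrays, an $(r-1)$-fold application of that recursion, the general lifting theorem, and a corollary on regularity. The sequel [5] extends the recursion within the same framework. We know of no other proof.

In this work, we exchange the two levels of the block structure. Instead of placing a $2^r\times 2^r$ array in each cell of the base, we place arrays of the size of the base on the vertices and edges of the $r$-dimensional cube. Each block can then be written down at once. Our contributions are the following.

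i) We prove both parts of the $2^r$-lifting theorem, with the exact parameters of [4], directly from the definition of a PDA.

ii) We show that the cube can be replaced by other patterns. This proves the nested lifting theorem of [4] and gives a version for $g$-regular bases.

We also prove the general lifting theorem, so that all the lifting theorems of [4] are covered. Its original proof is already a short check of definitions, and we claim no essential shortening there. The saving is that i) and ii) no longer need that theorem or any compatible arrays.

The arrays are those of [4], and several ingredients of our description are known. The permutation $\sigma$ below is the diagonal rotation of [4], seen from the side of the base array. Labeling a cell by a pair of labels from two arrays is the product coloring of Togni [6], which Michel and Wang applied to PDAs [7]. Togni also uses a vertex coloring of one factor to vary the edge coloring of the other, as we do with parity. Placing labels according to Hamming distance appears in [8], [9], and strong edge colorings of the cube go back to Faudree *et al.* [10]. What we add is the closed form and the resulting proof.

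Section II fixes the definitions, and Section III records two facts about base arrays. Section IV proves the $2^r$-lifting theorem. Section V treats the other lifting theorems, and Section VI concludes.

## II. Preliminaries

### A. Coded caching

A server holds $N$ files of equal size and broadcasts to $K$ users. Each user fills a cache of the size of $M$ files before the demands are known. Each user then requests one file, and the server sends a message of the size of $R$ files. The pair $(M,R)$ is *achievable* if, for all demands, every user can recover the requested file from the message and the cache. The *subpacketization* is the number of parts into which each file is split.

### B. Coded caching schemes from PDAs

A $(K,f,Z,S)$ *PDA* is an $f\times K$ array $[p_{ij}]$ whose entries are stars $*$ or *labels*, subject to three conditions.

- **C1.** Every column contains exactly $Z$ stars.
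- **C2.** Exactly $S$ different labels occur.
- **C3.** If distinct cells $(i,j)$ and $(i',j')$ hold the same label, then $p_{ij'}=*$.

We call $(i,j')$ the *mirror* of the two cells. Exchanging the cells in C3 gives $p_{i'j}=*$ as well, so this is the usual Blackburn property. Rows, columns and labels may come from any finite sets, since they can be renamed as integers. A PDA is *$g$-regular* if every label occurs exactly $g$ times.

**Theorem 1** (Yan *et al.* [2]). *A $(K,f,Z,S)$ PDA gives a scheme for $K$ users with $M=NZ/f$, $R=S/f$ and subpacketization $f$.*

*Proof.* User $j$ caches part $i$ of every file whenever $p_{ij}=*$. For each label $s$, the server sends the XOR, over the cells $(i,j)$ holding $s$, of part $i$ of the file requested by user $j$. By C3, each user involved has cached all the other summands and so recovers the missing part. ∎

## III. Regular base PDAs

For $q\ge1$, let $H_q$ be the $q\times q$ array with stars on the diagonal and the label $\{i,j\}$ in cell $(i,j)$ for $i\ne j$. This label occurs at $(i,j)$ and $(j,i)$, whose mirrors lie on the diagonal. Hence $H_q$ is a 2-regular $(q,q,1,\binom q2)$ PDA. It is the smallest nontrivial member of the family in [1].

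Given a $g$-regular PDA $P_b=[p_{ij}]$, let $\sigma$ be a permutation of its cells that fixes every star cell and moves the $g$ cells of each label around a cycle of length $g$. For $g=2$, it swaps the two occurrences of each label. For $H_q$, it is transposition.

**Lemma 2** (Mirror of a shift). *If $(i',j')=\sigma^d(i,j)$ and $g\nmid d$, then $p_{ij'}=*$.*

*Proof.* If $p_{ij}=*$, then $j'=j$. Otherwise $(i,j)$ and $(i',j')$ are distinct cells with the same label, and C3 applies. ∎

## IV. Lifting along the cube

**Theorem 3** ($2^r$-lifting [4]). *Let $r\ge0$ be an integer.*

1. *If there is a 2-regular $(K_b,f_b,Z_b,S_b)$ PDA $P_b$, then there is a $2^r$-regular PDA with parameters*
$$\bigl(2^rK_b,\ \ 2^rf_b,\ \ (2^r-r-1)f_b+rZ_b,\ \ (2r+2)S_b+K_bZ_b\bigr).$$
2. *If $2^r\mid K$, then the pair*
$$M=\frac NK\Bigl(K\bigl(1-2^{-r}(r+1)\bigr)+r\Bigr),\qquad R=2^{-2r}K(r+1)-2^{-r}r$$
*is achievable for $K$ users with subpacketization $K$.*

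*Proof.* For $x\in\mathbb F_2^r$, let $|x|$ be its Hamming weight, and let $e_1,\dots,e_r$ be the unit vectors. Form an array $L$ of $f_b\times K_b$ blocks indexed by $x,y\in\mathbb F_2^r$. The entry in position $(i,j)$ of block $(x,y)$ is

$$
L_{xy}(i,j)=
\begin{cases}
\sigma^{|x|}(i,j), & y=x,\\
(p_{ij},\,k,\,x_k), & y=x+e_k\ \text{ and }\ p_{ij}\ne *,\\
*, & \text{otherwise.}
\end{cases}
\tag{1}
$$

Thus a diagonal block lists each cell of $P_b$ once, as a label. A block on an edge of the cube is a relabeled copy of $P_b$. All other blocks consist of stars.

To check C3, suppose that distinct cells hold the same label $L_{xy}(i,j)=L_{x'y'}(i',j')$. Their mirror holds $L_{xy'}(i,j')$.

- *The label is a cell of $P_b$.* Then $y=x$ and $y'=x'$. No label repeats within a diagonal block, so $x\ne x'$. If $|x|$ and $|x'|$ have the same parity, then $x$ and $x'$ differ in at least two coordinates, and block $(x,x')$ consists of stars. Otherwise $(i',j')=\sigma(i,j)$. Then $p_{ij'}=*$ by Lemma 2, and so $L_{xx'}(i,j')=*$.

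- *The label is a triple $(s,k,b)$.* Then $y=x+e_k$, $y'=x'+e_k$ and $x_k=x'_k$. If $x=x'$, both cells lie in one copy of $P_b$, where C3 holds. Otherwise $x$ and $y'$ differ in coordinate $k$ and in another coordinate, so block $(x,y')$ consists of stars.

Each of the $K_bf_b$ cells of $P_b$ occurs as a label once in each of the $2^r$ diagonal blocks. Each of the $2rS_b$ triples $(s,k,b)$ occurs twice in each of the $2^{r-1}$ blocks $(x,x+e_k)$ with $x_k=b$. So $L$ is $2^r$-regular, and its number of labels is
$$K_bf_b+2rS_b=K_bZ_b+(2r+2)S_b .$$
A column meets one diagonal block and $r$ copies of $P_b$, so $f_b+r(f_b-Z_b)$ of its $2^rf_b$ entries are labels. This proves part 1.

For part 2, take $P_b=H_q$ with $q=K/2^r$. Then $L$ is a $K\times K$ PDA with $Z=K-(r+1)q+r$ and $S=q\bigl((r+1)q-r\bigr)$. Theorem 1 gives the stated pair. ∎

**Example 1.** Let $P_b=H_2$, with its single label $s$, and let $r=2$. Name the four cells of $P_b$ by $0,1,2,3$ in row order. Name the triples $(s,1,0)$, $(s,1,1)$, $(s,2,0)$, $(s,2,1)$ by $4,5,6,7$. With the blocks in the order $00,01,10,11$, formula (1) gives the 4-regular $(8,8,4,8)$ PDA

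$$
\left(\begin{array}{cc|cc|cc|cc}
0&1&*&6&*&4&*&*\\
2&3&6&*&4&*&*&*\\ \hline
*&7&0&2&*&*&*&4\\
7&*&1&3&*&*&4&*\\ \hline
*&5&*&*&0&2&*&6\\
5&*&*&*&1&3&6&*\\ \hline
*&*&*&5&*&7&0&1\\
*&*&5&*&7&*&2&3
\end{array}\right).
$$

*Remark.* Let $u_1\cdots u_r$ be the binary expansion of an index of the recursively defined arrays in [4], and put $x_k=u_k+u_{k+1}$ in $\mathbb F_2$, with $u_{r+1}=0$. After this Gray-code substitution and the exchange of the two index levels, the lifted array of [4] becomes (1), up to the names of the labels. The proof above does not use this identification.

## V. Other lifting constructions

### A. Replacing the cube

Let $g\ge 2$ divide $n$. An *$(n,g,\delta)$-pattern* is an $(n/g)$-regular $n\times n$ PDA $A=[a_{xy}]$ with $\delta+1$ labels in each column, whose diagonal is filled with the labels $0,\dots,g-1$ and in which these labels occur nowhere else. Its $n\delta$ remaining labeled cells carry $g\delta$ different labels.

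**Theorem 4** (Lifting along a pattern). *A $g$-regular $(K_b,f_b,Z_b,S_b)$ PDA $P_b$ and an $(n,g,\delta)$-pattern $A$ yield an $n$-regular PDA with parameters*
$$\bigl(nK_b,\ \ nf_b,\ \ (n-\delta-1)f_b+\delta Z_b,\ \ g(\delta+1)S_b+K_bZ_b\bigr).$$

*Proof.* Define
$$
L_{xy}(i,j)=
\begin{cases}
\sigma^{a_{xx}}(i,j), & y=x,\\
\langle p_{ij},a_{xy}\rangle, & y\ne x,\ \ p_{ij}\ne*,\ \ a_{xy}\ne*,\\
*, & \text{otherwise,}
\end{cases}
$$
where the bracketed labels are distinct from the cells of $P_b$. Suppose that distinct cells hold the same label $L_{xy}(i,j)=L_{x'y'}(i',j')$.

- *The label is a cell of $P_b$.* Then $y=x\ne x'=y'$. If $a_{xx}=a_{x'x'}$, then $a_{xx'}=*$, so block $(x,x')$ consists of stars. Otherwise Lemma 2 with $d=a_{xx}-a_{x'x'}$ gives $p_{ij'}=*$, so $L_{xx'}(i,j')=*$.

- *The label is bracketed.* If $(x,y)=(x',y')$, both cells lie in one copy of $P_b$, where C3 holds. Otherwise C3 for $A$ gives $a_{xy'}=*$. In particular $x\neq y'$, and block $(x,y')$ consists of stars.

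Each cell of $P_b$ occurs once in each of the $n$ diagonal blocks. Each bracketed label occurs $g$ times in each of $n/g$ blocks. There are $K_bf_b+g\delta S_b$ labels, where $K_bf_b=K_bZ_b+gS_b$. Each column has $f_b+\delta(f_b-Z_b)$ labeled cells. ∎

**Example 2** ($g^r$-lifting). For $r\geq1$ and $x,y\in\mathbb Z_g^r$, put $a_{xx}=x_1+\dots+x_r\in\mathbb Z_g$. Put $a_{xy}=(k,x_k,y_k)$ if $x$ and $y$ differ only in coordinate $k$, and put stars elsewhere. If distinct cells $(x,y)$ and $(x',y')$ hold the same label, then $x$ and $y'$ differ in at least two coordinates, so C3 holds. Every label occurs $g^{r-1}$ times. Hence $A$ is a $(g^r,g,r(g-1))$-pattern, and every $g$-regular PDA lifts to a $g^r$-regular one.

The case $g=2$ is formula (1), and the case $r=1$ has the parameters of Construction C1 of [4]. The general case can also be reached through the recursion lemma of [4].

### B. Nested lifting

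**Theorem 5** (Nested lifting [4]). *Let $q\ge2$ and $n_i=2^{i(i+1)/2-1}q$. Put $Z_1=1$ and $S_1=\binom q2$, and for $i\ge2$ put*
$$Z_i=(2^i-2)Z_{i-1}+n_{i-1},\qquad S_i=2^{i-1}(2^i-1)S_{i-1}+n_{i-1}Z_{i-1}.$$
*Then a $2^r$-regular $(n_r,n_r,Z_r,S_r)$ PDA exists for every $r\ge1$.*

*Proof.* Split the indices of $H_{2g}$ into $g$ pairs $\{x,\bar x\}$, and swap the two columns of each pair. The diagonal now carries the $g$ labels $\{x,\bar x\}$, each twice. After these are renamed $0,\dots,g-1$, the array is a $(2g,g,2g-2)$-pattern. By Theorem 4, it lifts a $g$-regular $(K_b,f_b,Z_b,S_b)$ PDA to a $2g$-regular PDA with parameters
$$\bigl(2gK_b,\ \ 2gf_b,\ \ f_b+(2g-2)Z_b,\ \ g(2g-1)S_b+K_bZ_b\bigr).$$
Start from $H_q$ and apply this step with $g=2^{i-1}$ for $i=2,\dots,r$. Since $n_1=q$ and $n_i=2^in_{i-1}$, the parameters follow the stated recursion. ∎

### C. General lifting

Let $Q$, $Q'$ and $P_*$ be $n\times m$ PDAs. Following [4], $Q$ and $Q'$ are *Blackburn-compatible* with respect to $P_*$ if $Q(u,v)=Q'(u',v')\ne*$ implies $P_*(u,v')=P_*(u',v)=*$.

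**Theorem 6** (General lifting [4]). *Let $P_b$ be a $(K,f,Z_b,S_b)$ PDA, and let $P_*$ be an $n\times m$ PDA with $Z_*$ stars per column. Replace each star of $P_b$ by a relabeled copy of $P_*$, and each other cell by an $n\times m$ PDA with $Z_c$ stars per column. Assume that two blocks share a label only if they replace the same label of $P_b$, and that any two such blocks are Blackburn-compatible with respect to $P_*$. Then the result is an $fn\times Km$ PDA with $Z_bZ_*+(f-Z_b)Z_c$ stars per column, whose labels are those of its blocks.*

*Proof.* A column meets $Z_b$ copies of $P_*$ and $f-Z_b$ other blocks, which gives the number of stars. Take two distinct cells with the same label. If they lie in one block, C3 for that block applies. Otherwise their blocks replace two occurrences of one label of $P_b$. By C3 for $P_b$, the mirror then lies in a copy of $P_*$, and compatibility makes it a star. ∎

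The basic lifting theorem of [4] is the case in which $P_*$ consists of stars, so that compatibility is automatic.

## VI. Conclusion

The $2^r$-lift of a 2-regular PDA has copies of the base on the edges of a cube. On the vertices it has a list of the base's cells, with the two occurrences of each label swapped at odd vertices. In this form the PDA conditions can be checked directly, and the recursion and compatibility arguments become unnecessary. Other patterns give the nested and $g^r$ liftings by the same check. The blockwise and randomized constructions of [4] are not treated here.
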